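\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\vp}{\varphi}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pw}[1]{^{\otimes^{#1}_R}}
\newcommand{\apw}[1]{^{\tilde{\otimes}^{#1}_R}}

\begin{document}

\title{Auslander criterion for flatness over Noetherian algebras}
\author{Claude}
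\date{Autonomous unpublished manuscript}

\keywords{flat, torsion-free, tensor power, regular ring, local cohomology, vertical component}

\begin{abstract}
Let $R$ be a regular ring of dimension $n\geq1$, and let $F$ be a finitely generated module over a Noetherian $R$-algebra $A$. We prove that $F$ is $R$-flat if and only if its $n$-fold tensor power is $R$-torsion-free, in two situations. In the first, $R$ contains a field or is unramified, and $A$ is arbitrary. This answers a question of Avramov and Iyengar for such $R$, and it covers analytic and formal morphisms. In the second, $R$ is arbitrary and $A$ is essentially of finite type. This proves Vasconcelos's conjecture over every regular base. We also sharpen the theorem of Adamus, Bierstone and Milman on analytic tensor powers, and answer their question on zero-divisors when $n\leq3$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
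\tableofcontents

\section{Introduction}
\label{sec:intro}

Over a smooth curve, a module is flat as soon as it has no torsion. Over a base of higher dimension, one has to look for the torsion in tensor powers. For holomorphic mappings, the criterion of Adamus, Bierstone and Milman \cite{ABM} produces a substitute for torsion: a component of the fibred power with nowhere-dense image. In this article we produce actual zero-divisors. We begin with the analytic case of our results (see Theorems~\ref{thm:main} and~\ref{thm:analytic}).

\begin{theorem}
\label{thm:special}
Let $\vp:X\to Y$ be a morphism of complex-analytic spaces, with $Y$ smooth of dimension $n\geq1$. Let $F$ be the stalk at $\xi\in X$ of a coherent $\OO_X$-module, and put $R=\OO_{Y,\vp(\xi)}$. Then $F$ is $R$-flat if and only if the ordinary tensor power $F\pw{n}$ is $R$-torsion-free. If $n\leq3$, the same holds for the analytic tensor power $F\apw{n}$.
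\end{theorem}

Criteria of this kind go back to Auslander \cite[Thm.\,3.2]{Au} and Lichtenbaum \cite{L}, who treated finitely generated modules over regular local rings. Vasconcelos \cite[Conj.\,6.2]{V} conjectured that their theorem extends to algebras essentially of finite type over a regular ring, and proved this in dimension two. Following work of Galligo and Kwieci\'nski \cite{GK}, the conjecture was established for complex varieties in \cite[Thm.\,1.3]{ABM}. Avramov and Iyengar \cite{AI} then proved it for bases essentially smooth over any field. They asked \cite[\S5]{AI} whether the criterion holds for every regular base and every module finite over a Noetherian algebra, and showed that it does in dimension at most two. We prove the following.

\begin{theorem}
\label{thm:alg}
Let $R$ be a regular ring, let $A$ be a Noetherian $R$-algebra, and let $F$ be a finitely generated $A$-module. Assume one of the following:
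\begin{enumerate}
\item every local ring of $R$ contains a field or is unramified;
\item $A$ is essentially of finite type over $R$.
\end{enumerate}
Let $d\geq\dim R$ be a positive integer. Then $F$ is $R$-flat if and only if $F\pw{d}$ is $R$-torsion-free.
\end{theorem}

A regular local ring $(R,\mm)$ of mixed characteristic $(0,p)$ is \emph{unramified} if $p\notin\mm^2$. Each case of Theorem~\ref{thm:alg} contains the main theorem of \cite{AI}. Case (1) applies to real-analytic, rigid-analytic and formal morphisms, and to bases such as $\mathbb{Z}[y_1,\dots,y_m]$. Case (2), with $F=A$, is Vasconcelos's conjecture. The bound on $d$ is sharp already for finite $R$-modules \cite{Au}.

\subsection{Zero-divisors and vertical components}
Let $R=\C\{y_1,\dots,y_n\}$, and let $G$ be a finitely generated module over a local analytic $R$-algebra. A \emph{component} of $G$ is the zero-set germ $W$ of an associated prime of $G$ in that algebra. The \emph{rank} of $W$ is the generic rank of the mapping $y:W\to\C^n$.

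\begin{definition}[cf.\ \cite{A1,ABM}]
A component $W$ is \emph{geometric vertical} if its rank is less than $n$. It is \emph{algebraic vertical} if some nonzero element of $R$ vanishes on $W$.
\end{definition}

Thus $G$ has $R$-torsion exactly when it has an algebraic vertical component. Osgood's mapping $(u,v)\mapsto(u,uv,uve^v)$ shows that the two notions differ when $n=3$.

The main theorem of \cite{ABM} says that $F$ is nonflat if and only if $F\apw{n}$ has a geometric vertical component. Whether there must be an algebraic one is \cite[Question\,1.11]{ABM}. Adamus \cite{A2} obtained positive answers for reduced equidimensional sources under further hypotheses. Adamus and Seyedinejad gave criteria that allow a singular base, at the price of a base change by a desingularization \cite{AS1} or by a blowing-up \cite{AS2}. The latter criterion uses zero-divisors but no tensor powers.

\subsection{Main results}
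Our main theorem also says where the torsion occurs.

\begin{theorem}
\label{thm:main}
Let $R$ be a regular ring, and let $F$ be a finitely generated module over a Noetherian $R$-algebra $A$. Let $\pp$ be minimal among the primes of $R$ for which $F_\pp$ is not $R_\pp$-flat. Assume one of the following:
\begin{enumerate}
\item the completion of $R_\pp$ is a power series ring over a field or over a discrete valuation ring;
\item $A$ is essentially of finite type over $R$.
\end{enumerate}
Then $\pp$ is an associated prime of the $R$-module $F\pw{d}$, for every $d\geq\operatorname{ht}\pp$.
\end{theorem}

In case (1), the ring $A\pw{d}$ need not be Noetherian, so the rigidity arguments of \cite{Au,GK,ABM,AI} do not apply. We deduce this case from a statement with no finiteness hypothesis. A module $F$ over a local ring $(R,\mm)$ is called \emph{flat off $\mm$} if $F_\pp$ is $R_\pp$-flat for every prime $\pp\neq\mm$.

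\begin{theorem}
\label{thm:arbitrary}
Let $(R,\mm)$ be a regular local ring of dimension $n\geq1$, whose completion is a power series ring over a field or over a discrete valuation ring. Let $F$ be any $R$-module that is flat off $\mm$. Suppose that $\mm$ is not associated to $F\pw{d}$, for some $d\geq n$. Then $F/\mm^jF$ is free over $R/\mm^j$ for all $j\geq1$.
\end{theorem}

For analytic tensor powers, we strengthen the main theorem of \cite{ABM} as follows.

\begin{theorem}
\label{thm:analytic}
Let $R=\C\{y_1,\dots,y_n\}$, and let $F$ be a finitely generated module over a local analytic $R$-algebra. If $F$ is not $R$-flat and $d\geq n$, then $F\apw{d}$ has a component which is either algebraic vertical or of rank $r$ with $3\leq r\leq n-1$. In particular, $F\apw{d}$ has $R$-torsion if $n\leq3$.
\end{theorem}

Two cases are not settled here. One is the question of \cite{ABM} for analytic tensor powers with $n\geq4$. The other is the question of \cite{AI} when $R$ is ramified and $A$ is not essentially of finite type, beyond what Theorem~\ref{thm:main}(1) gives.

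Theorem~\ref{thm:arbitrary} is proved in Section~\ref{sec:arbitrary}, and Section~\ref{sec:mixed} provides the tools for ramified rings. Theorems~\ref{thm:analytic} and~\ref{thm:main} are proved in Sections~\ref{sec:rank} and~\ref{sec:proof}. The other two theorems follow from these.

\begin{proof}[Proof of Theorems~\ref{thm:special} and~\ref{thm:alg}]
Ordinary and analytic tensor powers of a flat module are flat, hence torsion-free. Suppose that $F$ is not flat. The primes of $R$ satisfy the descending chain condition, so there is a prime $\pp$ as in Theorem~\ref{thm:main}. Since $R_\pp$ is not a field, $\pp$ contains a non-zero-divisor of $R$. If $R_\pp$ contains a field or is unramified, then it satisfies hypothesis (1) of that theorem, by Cohen's structure theorem \cite[Thm.\,29.7]{Ma}. So in either case $\pp$ is associated to $F\pw{d}$, which therefore has torsion. The last assertion of Theorem~\ref{thm:special} follows from Theorem~\ref{thm:analytic}.
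\end{proof}

\section{Flatness, torsion and the injective hull}
\label{sec:hull}

For a module $M$ over a local ring, we write $\Gamma M$ for the submodule of elements killed by a power of the maximal ideal, and $\ell(M)$ for the length. Complexes are indexed homologically.

In this section, $(R,\mm,k)$ is a regular local ring with regular system of parameters $y_1,\dots,y_n$, where $n\geq1$. Let $E=H^n_\mm(R)$ be the injective hull of $k$. For an $R$-module $F$, the inclusion $k\subset E$ induces a map
\[
\sigma_F:\ k\otimes_RF\to E\otimes_RF\,.
\]

\begin{lemma}
\label{lem:sigma}
If $\sigma_F$ is injective, then $F/\mm^jF$ is free over $R/\mm^j$ for all $j\geq1$.
\end{lemma}

\begin{proof}
The Artinian ring $\Lambda=R/(y_1^j,\dots,y_n^j)$ has socle $k$, so we have embeddings $k\subset\Lambda\subset E$. Hence $k\otimes_RF\to\Lambda\otimes_RF$ is injective. Lift a basis of $F/\mm F$ to obtain a map $\Lambda^{(J)}\to\Lambda\otimes_RF$. It is surjective because $\mm\Lambda$ is nilpotent. Its restriction to the socle $k^{(J)}\cong k\otimes_RF$ is the injective map above, so its kernel is zero. Thus $\Lambda\otimes_RF$ is free over $\Lambda$. The lemma follows because $R/\mm^j$ is a quotient of $\Lambda$.
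\end{proof}

\begin{lemma}
\label{lem:torsion}
Let $F$ be flat off $\mm$, and let $P$ be a free resolution of $F$. Then
\[
\Gamma(F\pw{d})\ \cong\ H_n(E\otimes_RP\pw{d})\,,\quad d\geq1\,.
\]
\end{lemma}

\begin{proof}
Put $C=P\pw{d}$. The \v{C}ech complex on $y_1,\dots,y_n$ has only one nonzero cohomology module, namely $E$ in degree $n$. Tensoring it with $C$ gives a spectral sequence
\[
H^a_\mm(H_b(C))\ \Longrightarrow\ H_{n-a+b}(E\otimes_RC)\,.
\]
For $b>0$, the module $H_b(C)$ is supported at $\mm$. So the terms with $a>0$ and $b>0$ vanish, and the spectral sequence degenerates. The only remaining term with $a=b$ is $\Gamma H_0(C)$.
\end{proof}

\begin{remark}
One cannot conclude in Theorem~\ref{thm:arbitrary} that $F$ is flat. Let $n\geq3$, and let $F$ be the kernel of the surjection $R[1/y_1\cdots y_n]\to E$. Then $E\otimes^{\mathbf L}_RF\simeq E[n-1]$, so $F$ is not flat. The homology of $E\otimes_RP\pw{d}$ lies in degree $d(n-1)\neq n$. By Lemma~\ref{lem:torsion}, every tensor power of $F$ is torsion-free.
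\end{remark}

\section{Homological properties of arbitrary modules}
\label{sec:arbitrary}

By Lemmas~\ref{lem:sigma} and~\ref{lem:torsion}, Theorem~\ref{thm:arbitrary} is a consequence of the following result.

\begin{proposition}
\label{prop:key}
Let $R$ be as in Theorem~\ref{thm:arbitrary}, and let $P$ be a free resolution of an $R$-module $F$. If $\sigma_F$ is not injective, then $H_n(E\otimes_RP\pw{d})\neq0$ for every $d\geq n$.
\end{proposition}

The proof starts from reduction to the diagonal, as in \cite{Se,Au}. We apply it to complexes of injective torsion modules, where local nilpotence can replace Nakayama's lemma. (Other rigidity results without finiteness hypotheses can be found in \cite{CIM}.) We then consider the $d$-th external power of a morphism that vanishes on homology, an idea related to the ghost lemma. The following lemma is needed only when the coefficient ring is not a field.

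\begin{lemma}
\label{lem:dvr}
Let $V$ be a discrete valuation ring with uniformizer $\pi$, and put $E_V=V[1/\pi]/V$. Let $X$ be a complex of free $V$-modules in degrees $\geq0$, and let $\Theta$ be the torsion submodule of $H_0(X)$. If $\Theta\neq\pi\Theta$, then $H_i(E_V\otimes_VX^{\otimes^d_V})\neq0$ for $1\leq i\leq d$.
\end{lemma}

\begin{proof}
Choose $\theta\in\Theta\setminus\pi\Theta$ with annihilator $(\pi^a)$, where $a$ is as small as possible. Then $\pi^{a-1}\theta\notin\pi^aH_0(X)$. Indeed, if $\pi^{a-1}\theta=\pi^a\theta'$, then $\theta'\in\Theta$, and $\theta-\pi\theta'$ contradicts the choice of $a$. So $V\theta\cong V/\pi^a$ embeds in $H_0(X)/\pi^aH_0(X)$. Since the ring $V/\pi^a$ is self-injective, $V\theta$ is a direct summand of $H_0(X)$.

Let $L$ be the Koszul complex on $\pi^a$. The inclusion of this summand and the projection onto it lift to chain maps $L\to X\to L$, whose composite is homotopic to the identity. Therefore $H_i(E_V\otimes_VX^{\otimes^d_V})$ contains
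\[
H_i(\pi^a,\dots,\pi^a;E_V)\ \cong\ (V/\pi^a)^{\binom{d-1}{i-1}}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Base change to the completion of $R$ alters neither $\sigma_F$ nor $E\otimes_RP\pw{d}$. So we may assume that $R=V[[y]]$, with $y=(y_1,\dots,y_m)$ and $V$ a field or a discrete valuation ring. If $V$ is a field, we put $\pi=0$ and $E_V=V$.

Let $T=H^m_{(y)}(R)$. This is a free $V$-module, with the inverse monomials as a basis, and $E=E_V\otimes_VT$. Put
\[
S=V[[y^{(1)},\dots,y^{(d)}]]\,,\qquad X=T\otimes_RP\,,\qquad I=E_V\otimes_VX^{\otimes^d_V}\,,
\]
where the $y^{(i)}$ are copies of $y$, and $y^{(i)}$ acts on the $i$-th factor of $I$. The injective hull of $k$ over $S$ is $E_S=E_V\otimes_VT^{\otimes^d_V}$. We have $I=E_S\otimes_S\mathbb{P}$, where $\mathbb{P}$ is the tensor product over $S$ of the $d$ base changes of $P$ given by $y\mapsto y^{(i)}$. In particular, each term of $I$ is a direct sum of copies of $E_S$.

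Let $x_1,\dots,x_r$ be the differences $y^{(i)}_l-y^{(1)}_l$, for $i\geq2$. Put $S_j=S/(x_1,\dots,x_j)$ and $I^j=\Hom_S(S_j,I)$. Then
\[
S_r=R\,,\qquad I^0=I\,,\qquad I^r\cong E\otimes_RP\pw{d}\,.
\]
Suppose, for a contradiction, that $H_n(I^r)=0$.

\smallskip
\emph{Step 1.} Let $K^j$ be the module of $(n+1)$-cycles of $I^j$. We claim that
\begin{equation}
\label{eq:vanish}
H_n(I)=0\qquad\text{and}\qquad\Ext^{n+1}_S(k,K^0)=0\,.
\end{equation}
The terms of $I^{j-1}$ are injective over the domain $S_{j-1}$, so we have exact sequences
\[
0\to I^j\to I^{j-1}\xrightarrow{\,x_j\,}I^{j-1}\to0\,.
\]
If $H_n(I^j)=0$, then $x_j$ acts injectively on $H_n(I^{j-1})$. It also acts locally nilpotently, so $H_n(I^{j-1})=0$. By descending induction, $H_n(I^j)=0$ for all $j$.

Next, the sequence
\[
0\to K^j\to K^{j-1}\xrightarrow{\,x_j\,}K^{j-1}\to0
\]
is exact. To see surjectivity, write $z\in K^{j-1}$ as $x_jw$ with $w\in I^{j-1}_{n+1}$. Then $\partial w$ is an $n$-cycle of $I^j$, so $\partial w=\partial w'$ with $w'\in I^j_{n+1}$. Thus $z=x_j(w-w')$ and $w-w'\in K^{j-1}$.

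This exact sequence says that $\mathbf{R}\Hom_{S_{j-1}}(S_j,K^{j-1})\simeq K^j$. By adjunction,
\[
\Ext^{n+1}_S(k,K^0)\cong\Ext^{n+1}_{S_1}(k,K^1)\cong\dots\cong\Ext^{n+1}_R(k,K^r)\,.
\]
The last module vanishes because $R$ has global dimension $n$. This proves \eqref{eq:vanish}.

\smallskip
\emph{Step 2.} Write $[k,J]$ for the group of morphisms from $k$ to $J$ in the derived category of $S$. Since $k$ has a finite free resolution over $S$,
\begin{equation}
\label{eq:hom}
[k,J]=H_0(\Hom_S(k,J))
\end{equation}
for every complex $J$ of injective $S$-modules, bounded or not.

Since $H_n(I)=0$, the canonical truncation $\tau_{\geq n}I$ is quasi-isomorphic to
\[
\cdots\to I_{n+3}\to I_{n+2}\to K^0\to0\,.
\]
This complex contains $K^0[n+1]$, and the quotient is a complex of injectives in degrees $\geq n+2$. So \eqref{eq:vanish} and \eqref{eq:hom} give
\begin{equation}
\label{eq:trunc}
[k,\tau_{\geq n}I]=0\,.
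\end{equation}

\smallskip
\emph{Step 3.} We construct a nonzero morphism $k\to I$ that factors through $\tau_{\geq n}I$.

Let $\Theta$ be the $V$-torsion submodule of $H_0(X)$. Then $\Theta=\pi\Theta$. This is clear if $V$ is a field, and otherwise it follows from Lemma~\ref{lem:dvr}, because $H_n(I)=0$ and $1\leq n\leq d$. Define an $R$-subcomplex $X'\subset X$ by taking $X'_i=X_i$ for $i\geq1$, and taking for $X'_0$ the preimage of $\Theta$ in $X_0$. The terms of $X'$ and of $X/X'$ are $V$-flat, and
\[
H_0(k\otimes_VX')=\Theta/\pi\Theta=0\,.
\]
By the K\"unneth formula, $(k\otimes_VX')^{\otimes^d_k}$ has no homology in degrees less than $d$.

Put $I'=E_V\otimes_V(X')^{\otimes^d_V}$. If $V$ is a field, then $I'=(k\otimes_VX')^{\otimes^d_k}$. Otherwise, there is an exact sequence
\[
0\to(k\otimes_VX')^{\otimes^d_k}\to I'\xrightarrow{\,\pi\,}I'\to0\,,
\]
and $\pi$ is locally nilpotent on $I'$. In both cases $H_i(I')=0$ for $i<d$. Since $d\geq n$, the natural morphism $I'\to I$ factors through $\tau_{\geq n}I$ in the derived category.

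Let $s$ generate the socle of $E$. By hypothesis, there is $f\in F\setminus\mm F$ with $s\otimes f=0$ in $E\otimes_RF$. Lift $f$ to $e\in P_0$. Then $u=s\otimes e$ is a boundary in $E\otimes_RP=E_V\otimes_VX$, so it lies in the submodule $E_V\otimes_VX'_0$. As $\mm u=0$, we even have $u\in k\otimes_VX'_0$. The element $u^{\otimes d}\in I'_0$ is killed by the maximal ideal of $S$, and so it defines a morphism
\[
\alpha:\ k\to I'\to I\,.
\]
By \eqref{eq:trunc}, $\alpha=0$ in $[k,I]$. On the other hand, \eqref{eq:hom} identifies $[k,I]$ with
\[
H_0(k\otimes_S\mathbb{P})=(F/\mm F)^{\otimes^d_k}\,,
\]
and $\alpha$ corresponds to the class of $f\otimes\dots\otimes f$, which is nonzero. This contradiction completes the proof.
\end{proof}

\section{Koszul homology and torsion in mixed characteristic}
\label{sec:mixed}

Reduction to the diagonal is not available over a ramified ring. Following Lichtenbaum \cite{L}, we write such a ring as a hypersurface in an unramified one and compare partial Euler characteristics. What we need in addition is the strict inequality in part (2) below. Part (1) is due to Huneke and Wiegand, and is a main tool of \cite[\S2]{AI}.

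\begin{lemma}
\label{lem:koszul}
Let $L$ be a finitely generated module over a Noetherian local ring, let $x_1,\dots,x_r$ lie in the maximal ideal, and put $H_i=H_i(x_1,\dots,x_r;L)$.
\begin{enumerate}
\item If $0<\ell(H_1)<\infty$, then $\Gamma H_0\neq0$.
\item Suppose that $\ell(H_i)<\infty$ for $i\geq2$, and put $\chi_2=\sum_{i\geq2}(-1)^i\ell(H_i)$. If $\chi_2>0$, then $\ell(\Gamma H_1)>\chi_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L_j=L/(x_1,\dots,x_j)L$. Suppose that $\ell(H_i)<\infty$ for all $i>c$. We first arrange that, for $0\leq j<r-c$, the element $x_{j+1}$ lies in no nonmaximal associated prime of $L_j$. Assume that $x_1,\dots,x_j$ have been chosen in this way, and let $\qq$ be such a prime. If $\qq$ contained $x_{j+1},\dots,x_r$, then
\[
(H_{r-j})_\qq\cong H_{r-j}(x_{j+1},\dots,x_r;L_j)_\qq\neq0\,,
\]
although $r-j>c$. So by prime avoidance \cite[Exercise\,16.8]{Ma}, we can add to $x_{j+1}$ an element of $(x_{j+2},\dots,x_r)$ so that the sum avoids all these primes. This does not change the $H_i$.

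For (1), rigidity of Koszul homology, applied at the nonmaximal primes, allows us to take $c=0$. Since $H_1\neq0$, some $x_{j+1}$ is a zero-divisor on $L_j$, and hence $\Gamma L_j\neq0$. Now $x_{j+1}$ acts injectively on $L_j/\Gamma L_j$. Therefore the nonzero module $\Gamma L_j/x_{j+1}\Gamma L_j$ embeds in $L_{j+1}$. Repeating this, we get $\Gamma L_r\neq0$.

For (2), take $c=1$. Put $z=x_r$ and $H'_i=H_i(x_1,\dots,x_{r-1};L)$. Then $H'_i$ has finite length for $i\geq1$, and there are exact sequences
\[
0\to H'_i/zH'_i\to H_i\to(0:_{H'_{i-1}}z)\to0\,.
\]
For $i\geq1$, put $a_i=\ell(H'_i/zH'_i)=\ell(0:_{H'_i}z)$. Then $\ell(H_i)=a_i+a_{i-1}$ for $i\geq2$, so $\chi_2=a_1$. The sequence with $i=1$ gives
\[
\ell(\Gamma H_1)=a_1+\ell(0:_{\Gamma H'_0}z)\,.
\]
If $a_1>0$, then $\Gamma H'_0\neq0$ by (1), and the last term is positive.
\end{proof}

\begin{proposition}
\label{prop:mixed}
Let $S$ be a regular local ring of mixed characteristic $(0,p)$. Let $M$ and $N$ be finitely generated $S$-modules, where $M$ has no $p$-torsion. Suppose that $\Tor^S_i(M,N)$ has finite length for all $i\geq1$, and that $\Gamma(M\otimes_SN)=0$. Then $\Tor^S_i(M,N)=0$ for all $i\geq1$.
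\end{proposition}

\begin{proof}
We may assume that $S$ is complete. Then $S=Q/(g)$, where $Q=V[[t_1,\dots,t_s]]$, the ring $V$ is a complete discrete valuation ring with uniformizer $p$, and $g\neq0$. Put $T_i=\Tor^S_i(M,N)$ and $H_i=\Tor^Q_i(M,N)$. Since $M$ is $V$-flat, reduction to the diagonal \cite[Ch.\,V.B]{Se} gives
\[
H_i\cong H_i(t_1-t'_1,\dots,t_s-t'_s;\,M\hat{\otimes}_VN)\,,
\]
where $M\hat{\otimes}_VN$ is finitely generated over $V[[t,t']]$. So Lemma~\ref{lem:koszul} applies to the $H_i$.

Consider the change-of-rings exact sequence
\[
\cdots\to T_{i-1}\to H_i\to T_i\to T_{i-2}\to\cdots\to T_2\to T_0\to H_1\to T_1\to0\,.
\]
The map $T_2\to T_0$ is zero, because $\Gamma T_0=0$. The part of the sequence to the left of this map consists of modules of finite length, and it gives
\[
\chi_2=\sum_{i\geq2}(-1)^i\bigl(\ell(T_{i-1})+\ell(T_i)\bigr)=\ell(T_1)\,.
\]
The part to the right shows that $\Gamma H_1$ embeds in $T_1$. Thus $\ell(\Gamma H_1)\leq\chi_2$, and Lemma~\ref{lem:koszul}(2) forces $T_1=0$. Over a regular local ring, the vanishing of $\Tor_1$ of two finitely generated modules implies that of all higher $\Tor$ modules \cite[Cor.\,1]{L}.
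\end{proof}

\begin{corollary}
\label{cor:mixed}
Let $(R,\mm)$ be a regular local ring of mixed characteristic. Let $G$ and $F$ be finitely generated modules over $R$-algebras essentially of finite type. Suppose that both are flat off $\mm$, and that $\Gamma(G\otimes_RF)=0$. Then $\Gamma G\otimes_RF=0$, and $\Tor^R_i(G/\Gamma G,F)=0$ for all $i\geq1$.
\end{corollary}

\begin{proof}
The module $\bar G=G/\Gamma G$ is $R$-torsion-free. The image of $\Gamma G\otimes_RF$ in $G\otimes_RF$ is zero, so $\bar G\otimes_RF\cong G\otimes_RF$.

We may assume that $G$ and $F$ are finite over localizations $B$ and $A$ of polynomial rings over $R$. Then $C=B\otimes_RA$ is regular. The $C$-modules $M=\bar G\otimes_RA$ and $N=B\otimes_RF$ are finitely generated, and $M$ is $R$-torsion-free. A $B$-free resolution of $\bar G$ shows that
\[
\Tor^C_i(M,N)\cong\Tor^R_i(\bar G,F)\,,\quad i\geq0\,.
\]
Suppose that these modules do not all vanish for $i\geq1$, and let $\qq$ be a minimal prime in the union of their supports, over $i\geq1$. Then $\qq$ lies over $\mm$, since $F$ is flat off $\mm$. So $M_\qq$ and $N_\qq$ satisfy the hypotheses of Proposition~\ref{prop:mixed} over $C_\qq$, which is a contradiction.

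In particular, $\Tor^R_1(\bar G,F)=0$. Hence the zero map $\Gamma G\otimes_RF\to G\otimes_RF$ is injective.
\end{proof}

\section{Vertical components of small rank}
\label{sec:rank}

In this section we prove Theorem~\ref{thm:analytic}. We may assume that $F$ is the stalk at the origin of a coherent sheaf $\FF$ on $X=Y\times U$, where $Y\subset\C^n$ and $U\subset\C^m$ are small polydiscs. Let $N\subset X$ be the set of points at which $\FF$ is not flat over $Y$. By Frisch's theorem \cite{Fri}, $N$ is analytic and its image in $Y$ has empty interior.

By the local criterion for flatness, the fibre $N_0\subset U$ of $N$ over $0$ is the support of $H_1(y;\FF)$. Fix an irreducible component $Z$ of $N_0$ through the origin. After shrinking $U$, we may assume that the germ of $Z$ at the origin is irreducible. We write the points of the $d$-fold fibred power $Y\times U^d$ as $(y,u_1,\dots,u_d)$.

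\begin{lemma}
\label{lem:rank}
Let $W\subset Y\times U^d$ be an irreducible analytic set that contains $\{0\}\times Z^d$ and has an irreducible germ at the origin. Suppose that $(y,u_1)\in N$ and $(y,u_2)\in N$ at every point of $W$. If $W$ has rank $r\leq2$, then a nonzero element of $R$ vanishes on the germ $W_0$.
\end{lemma}

\begin{proof}
We may assume that $y$ is not identically zero on $W$. Put $e=\dim Z$. Choose a smooth point $z$ of $Z$ that lies on no other component of $N_0$. Choose a linear map $t:\C^m\to\C^e$ that restricts to local coordinates on $Z$ at $z$.

The mapping $(y,t):N\to Y\times\C^e$ is finite at $(0,z)$. Its local image is therefore analytic, and it is a proper subset by Frisch's theorem. So there is a nonzero holomorphic function $G$, on a polydisc $Y'\times D$ around $(0,t(z))$, such that $G(y,t(u))=0$ on $N$ near $(0,z)$.

Let $W'$ be a small irreducible representative of a branch of $W$ at $w=(0,z,\dots,z)$ which contains the germ of $\{0\}\times Z^d$. Put $t_i=t(u_i)$. Then
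\begin{equation}
\label{eq:G}
G(y,t_1)=G(y,t_2)=0\quad\text{on }W'\,.
\end{equation}

The mapping $(t_1,t_2)$ sends $W'\cap\{y=0\}$ onto a set with nonempty interior, so it has generic rank $2e$ on $W'$. We claim that $(y,t_1,t_2)$ has generic rank greater than $2e$. Otherwise, all its nonempty fibres would have dimension at least $\dim W'-2e$, by semicontinuity of fibre dimension \cite[Ch.\,V]{Loj}. The fibres of $(t_1,t_2)$ on $W'\cap\{y=0\}$ are among them. So $W'\cap\{y=0\}$ would have the same dimension as $W'$, which is impossible.

At a general point of $W'$, let $\Omega$, $\Omega_1$ and $\Omega_2$ be the subspaces of the cotangent space spanned by $dy$, $dt_1$ and $dt_2$. We have shown that $\Omega_1+\Omega_2$ is a direct sum of dimension $2e$, and that it does not contain $\Omega$. Since $\dim\Omega=r\leq2$, the space $\Omega\cap(\Omega_1\oplus\Omega_2)$ has dimension at most one. Hence $\Omega\cap\Omega_i=0$ for $i=1$ or $i=2$.

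By the constant rank theorem, $y$ maps a neighbourhood of this point onto an $r$-dimensional manifold $\Sigma$, and $(y,t_i)$ maps it onto an open subset of $\Sigma\times D$. By \eqref{eq:G} and the identity theorem, $G$ vanishes on $\Sigma\times D$. Choose $c\in D$ such that $g=G(\cdot,c)$ is nonzero. Then $g(y)$ vanishes on an open subset of $W'$, hence on $W'$.

It remains to return to the origin. Over $Y'\times U^d$, the annihilator of $g$ in the reduced structure sheaf $\OO_W$ is coherent. Its support contains $W'$, and thus a nonempty open subset of the irreducible set $\{0\}\times Z^d$. So the support contains all of this set, including the origin. Therefore $g$ kills a nonzero element of the domain $\OO_{W,0}$; i.e., $g$ vanishes on $W_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Let $\FF^{\boxtimes d}$ be the external product on $X^d$, and let $\delta$ be the sequence of differences $y^{(i)}_l-y^{(1)}_l$, for $i\geq2$. The sheaves $\HH_i=H_i(\delta;\FF^{\boxtimes d})$ are coherent on $Y\times U^d$, and the stalk of $\HH_0$ at the origin is $F\apw{d}$. As in \cite{GK}, they compute the analytic $\Tor$ modules of the $d$ factors over $Y$. Since flatness is preserved by base change, $\HH_1$ vanishes wherever at most one of the points $(y,u_i)$ lies in $N$.

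Let $\qq$ be the prime ideal of the germ of $\{0\}\times Z^d$ at the origin. Suppose first that $(\HH_1)_\qq=0$. Then $\delta$ is a regular sequence on $(\FF^{\boxtimes d})_\qq$, and so
\[
H_n(y;\HH_0)_\qq\ \cong\ H_n(y^{(1)},\dots,y^{(d)};\FF^{\boxtimes d})_\qq\,.
\]
The external product is exact in each variable. By the K\"unneth formula, the right side contains the localization at $\qq$ of
\[
H_1(y;\FF)^{\boxtimes n}\boxtimes H_0(y;\FF)^{\boxtimes(d-n)}\,.
\]
This is nonzero, because the support of each factor contains $Z$. So $F\apw{d}$ has a nonzero element killed by $y_1,\dots,y_n$, and hence an algebraic vertical component.

Now suppose that $(\HH_1)_\qq\neq0$. Let $W$ be an irreducible component at the origin of the support of $\HH_1$, chosen to contain $\{0\}\times Z^d$. By Lemma~\ref{lem:koszul}(1), applied at the prime ideal of $W$, it is a component of $F\apw{d}$. Since $W$ is irreducible, we can renumber the factors so that $(y,u_1)$ and $(y,u_2)$ lie in $N$ throughout $W$. By Frisch's theorem, $W$ has rank $r\leq n-1$. If $r\leq2$, then $W$ is algebraic vertical, by Lemma~\ref{lem:rank}.
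\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Tensor powers and associated primes are compatible with localization. So we may assume that $(R,\mm,k)$ is local, that $\pp=\mm$, and that $F$ is flat off $\mm$ but not flat. Then $n=\dim R\geq1$. There is a prime $\qq$ of $A$ such that $F_\qq$ is not $R$-flat, and it must lie over $\mm$.

The module $F_\qq$ is finite over the Noetherian local ring $A_\qq$. The local criterion for flatness \cite[Thm.\,22.3]{Ma} and Nakayama's lemma, applied to $F_\qq$, give the following:
\begin{itemize}
\item[(a)] $F/\mm^jF$ is not flat over $R/\mm^j$, for some $j$;
\item[(b)] $\Tor^R_1(k,F)\neq0$ and $k\otimes_RF\neq0$.
\end{itemize}
Let $d\geq n$, and suppose that $\mm$ is not associated to $F\pw{d}$; i.e., $\Gamma(F\pw{d})=0$. We derive a contradiction under each hypothesis of Theorem~\ref{thm:main}.

\subsection*{Case (1)}
By Theorem~\ref{thm:arbitrary}, $F/\mm^jF$ is free over $R/\mm^j$ for all $j$. This contradicts (a).

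\subsection*{Case (2)}
By Case (1), we may assume that $R$ has mixed characteristic. With Corollary~\ref{cor:mixed} available, we can follow the argument of \cite[\S\S3--4]{AI}.

Suppose that $1\leq j<d$ and $\Gamma(F\pw{j+1})=0$, and put $G=F\pw{j}$. By Corollary~\ref{cor:mixed}, $\Gamma G\otimes_RF=0$, and hence $\Gamma G\otimes_RG=0$. Both $\Gamma G$ and $G$ are finitely generated over the Noetherian ring $B=A\pw{j}$, and $\Gamma G\otimes_BG=0$. So their supports over $B$ are disjoint. Since $\Gamma G\subset G$, it follows that $\Gamma G=0$. The corollary now gives $\Tor^R_i(G,F)=0$ for all $i\geq1$.

By descending induction, these conclusions hold for all $1\leq j<d$. Therefore, if $P$ is a free resolution of $F$, then $P\pw{d}$ is a free resolution of $F\pw{d}$. By the K\"unneth formula, $\Tor^R_n(k,F\pw{d})$ contains
\[
\Tor^R_1(k,F)^{\otimes^n_k}\otimes_k(k\otimes_RF)^{\otimes^{d-n}_k}\,,
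\]
which is nonzero by (b). But the Koszul resolution of $k$ identifies $\Tor^R_n(k,F\pw{d})$ with the submodule of $F\pw{d}$ killed by $\mm$. This contradicts $\Gamma(F\pw{d})=0$, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
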